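# Leading fronts of dispersive shock waves in wedge problems for the two-dimensional Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the long-time behavior of the leading front of the dispersive shock waves (DSWs) generated by wedge-type initial data in the two-dimensional Toda lattice. In every direction, the front converges to an explicit soliton profile. The amplitude of the oblique leading solitons depends on the slope of the wedge, so it is not the one given by the one-dimensional lattice. For compressive wedges we prove the transition from Mach reflection to regular reflection and compute the stem and the peak. The critical slope is strictly smaller than the one recently proposed by Calabrese, Biondini, Chong and Kevrekidis. For expansive wedges, previously described only qualitatively, we compute the whole front and show that there is no critical slope: the front is curved near the axis, and its amplitude tends to a positive constant for every opening angle. The proofs rest on a Fredholm determinant solution of the initial value problem.

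## 1 Introduction

A step in a dispersive nonlinear medium often evolves into a dispersive shock wave (DSW), a spreading train of oscillations led by a soliton [1]. In one spatial dimension this picture has a rigorous foundation for integrable models. Khruslov [2] proved that solitons detach from the front of a step for the Korteweg–de Vries (KdV) equation, and the Toda shock problem has been analyzed in depth [3, 4].

Much less is known in two dimensions. Curved asymptotic solitons were found in [5] for specially constructed solutions of the Kadomtsev–Petviashvili (KP) equation. Wedge-shaped steps for KP were studied by Biondini, Bivolcic and Hoefer [6], through simulations and an analogy with V-shaped solitons (on which see [7]). Calabrese, Biondini, Chong and Kevrekidis [8] carried this program over to the two-dimensional Toda lattice (2DTL),

$$(\partial_t^2-\partial_y^2)B_n=D^2e^{B_n},\qquad D^2f_n:=f_{n+1}-2f_n+f_{n-1},\qquad n\in\mathbb Z,\ y\in\mathbb R. \tag{1.1}$$

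We study (1.1) with the initial conditions

$$B_n(y,0)=b_n(y),\qquad \partial_tB_n(y,0)=2\big(v_n(y)-v_{n+1}(y)\big). \tag{1.2}$$

Here $b_n$ and $v_n$ are measurable, $0\le b_n\le\Delta$, $0\le v_n\le v$, and

$$(b_n,v_n)=\begin{cases}(\Delta,v),& n+q|y|\le -R,\\ (0,0),& n+q|y|>R,\end{cases} \tag{1.3}$$

with constants $\Delta>0$, $v\ge0$ and $R\ge0$. We write $\beta=e^{\Delta/2}$ and $\kappa=|q|$. The problem posed in [8] is the case $R=0$, $v=\beta-1$. As there, wedges with $q>0$ (expansive) are of type I, and wedges with $q<0$ (compressive) are of type II.

The analysis in [8] makes two assumptions. The first is that each leg of the wedge produces the same leading amplitude as a step in the one-dimensional lattice, namely $\sinh^2a$ in the variable $e^B-1$, where $\cosh a=2\beta-1$. The second is that the two DSWs interact as their leading solitons would in isolation. This gives the critical slope $\sinh^2a/a$ and formulae for type II wedges. For type I wedges, [8] reports a flat stem below the same slope and decay above it.

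Our main result, Theorem 4.1, finds the leading front without either assumption. It has three consequences.

1. The oblique leading soliton is fixed by Eq. (2.4) below, and its amplitude depends on $q$.
2. Type II wedges do exhibit a Mach stem below a critical slope and an ordinary crossing above it. The threshold is
$$q_{\rm cr}=\min_{p>0}\frac{v+\beta\cosh p-1}{p}. \tag{1.4}$$
For the data of [8], this is strictly less than $\sinh^2a/a$ for every $\Delta$.
3. Type I wedges have neither a flat stem nor a decaying regime. For every $q>0$ the leading amplitude of $B$ on the axis tends to $2\log\cosh\alpha_0$, where $\alpha_0>0$ solves
$$\cosh\alpha_0+q\,\alpha_0=v+\beta. \tag{1.5}$$

The method has several precedents. Solving finite Toda systems by minors goes back to Leznov and Saveliev [9]. Matetski, Quastel and Remenik [10] obtained Fredholm determinant solutions of the 2DTL for polynuclear growth (see also [11]). Our kernel has the same structure as theirs, with a Feynman–Kac propagator in place of a hitting probability. For KP-II, Quastel and Rodriguez have expressed the solution through a free energy of the Airy line ensemble [12] and have found the zero-dispersion limit of that free energy [13]. Our solution formula is a lattice counterpart of theirs, but we evaluate it on the scale of a single soliton, which a macroscopic limit does not resolve. Approximating the kernel by one of finite rank near a front is Khruslov's idea [2], and our ray picture is inspired by the tangent method for arctic curves [14].

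Section 2 recalls line solitons and introduces the soliton attached to an oblique step. Section 3 gives the solution formula and the asymptotic tools. Section 4 states and proves the main theorem. Section 5 discusses the continuum limit, and Section 6 lists open problems. The Appendix contains the proofs of the three propositions of Section 3.

## 2 Background: Line solitons and oblique steps

### 2.1 Line solitons and their parameters

Let $\theta_n(P)=nP+y\cosh P-t\sinh P$. To a pair $P<P'$ we associate

$$\alpha=\frac{P'-P}2,\quad \gamma=\frac{P'+P}2,\quad \sigma=\frac{\cosh P'-\cosh P}{P'-P},\quad c=\frac{\sinh P'-\sinh P}{P'-P}. \tag{2.1}$$

Thus $\sigma$ and $c$ are the means of $\sinh$ and $\cosh$ over $[P,P']$, and

$$\theta_n(P)-\theta_n(P')=-2\alpha(n+\sigma y-ct),\qquad c^2-\sigma^2=\frac{\sinh^2\alpha}{\alpha^2}>1,\qquad P<\operatorname{arcsinh}\sigma<P'. \tag{2.2}$$

Put $\mathcal E_n(\alpha,X)=e^{-2\alpha(n-X)}$. Then

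$$D^2\log\big(1+\mathcal E_n(\alpha,X)\big)=\log\big(1+\sinh^2\alpha\,\operatorname{sech}^2[\alpha(n-X)]\big).$$

With $X=ct-\sigma y$, this is the line soliton of slope $\sigma$, speed $c$ and amplitude $2\log\cosh\alpha$ [15].

We shall use the following fact repeatedly. A function $f(Q)=A_0+A_1\sinh Q-\cosh Q$ is strictly concave if $|A_1|\le1$ and strictly monotone if $|A_1|\ge1$. In both cases

$$f(Q_2)>\min\{f(Q_1),f(Q_3)\}\qquad\text{for }Q_1<Q_2<Q_3. \tag{2.3}$$

### 2.2 The soliton attached to an oblique step

A solution of the form $B_n=f(n+\sigma y,t)$ satisfies $f_{tt}-\sigma^2f_{xx}=D^2e^f$, a reduction related to the equivariant Toda lattice [16]. Its steady traveling waves have the same profiles as those of the one-dimensional lattice, but its initial value problem is different.

Define

$$H(p)=v+\beta\cosh p,\qquad E(\sigma)=\min_p\,[H(p)-\sigma p].$$

The minimum is attained at $p_\sigma=\operatorname{arcsinh}(\sigma/\beta)$. Since $H>\cosh$, the equation

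$$\cosh P-\sigma P=E(\sigma)=v+\sqrt{\beta^2+\sigma^2}-\sigma\operatorname{arcsinh}(\sigma/\beta) \tag{2.4}$$

has exactly two roots, and $P_1<p_\sigma<P_2$. We call $(P_1,P_2)$ the *oblique pair* of slope $\sigma$. Its slope in the sense of (2.1) is indeed $\sigma$. The oblique pair of slope $-\sigma$ is $(-P_2,-P_1)$.

For $\sigma>0$ we have $|P_1|<P_2$, and by (1.4)

$$P_1<0\iff E(\sigma)>1\iff\sigma<q_{\rm cr}. \tag{2.5}$$

Differentiating (2.4) gives $(\sinh P_j-\sigma)\,dP_j/d\sigma=P_j-p_\sigma$, so both roots increase with $\sigma$. Hence the speed $c(\sigma)$ of the oblique pair is strictly increasing for $\sigma>q_{\rm cr}$.

## 3 The two-dimensional Toda lattice and its determinant solution

### 3.1 Solution of the initial value problem

The data may be discontinuous. By a solution we therefore mean a measurable function, bounded on each strip $0\le t\le t_0$, that satisfies d'Alembert's formula

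$$B_n(y,t)=\frac{b_n(y_+)+b_n(y_-)}2+\int_{y_-}^{y_+}(v_n-v_{n+1})\,ds+\frac12\iint_{\mathcal T}D^2e^{B_n}. \tag{3.1}$$

Here $y_\pm=y\pm t$, and $\mathcal T$ is the backward characteristic triangle of $(y,t)$.

Let $(Sf)(m)=f(m+1)$ on $\ell^2(\mathbb Z)$. Let $L(s)$ be the symmetric tridiagonal matrix with $L_{m,m}=v_m(s)$ and $L_{m,m+1}=\frac12e^{b_m(s)/2}$. Put $L_0=\frac12(S+S^{-1})$ and $V=L-L_0$. The entries of $V(s)$ are nonnegative and involve only sites $x$ with $x+q|s|\le R+1$.

Define $U(s,s')$ by $\partial_sU=L(s)U$ and $U(s',s')=I$, and let $U_0(s,s')=e^{(s-s')L_0}$. Let $\Pi_n$ be the projection onto the sites $m>n$.

**Proposition 3.1.** *The problem (1.1)–(1.3) has a unique global solution. It is given by*

$$B_n(y,t)=\tfrac12\big[b_n(y_+)+b_n(y_-)\big]+D^2\log\tau_n,\qquad \tau_n=\det(I+\Pi_nK\Pi_n)>0, \tag{3.2}$$

*where $K=e^{-tS}\,[U(y_+,y_-)-U_0(y_+,y_-)]\,e^{-tS^{-1}}$. The operators $\Pi_nK$ and $K\Pi_n$ are trace class.*

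The proof is in Appendix A.1. We use two standard properties of Fredholm determinants [17]. They are Lipschitz on bounded sets in the trace norm $\|\cdot\|_1$. They are also limits of their finite sections, so a diagonal conjugation between trace-class matrices does not change them.

### 3.2 Representation of the kernel

Write $z=(x,s)$ and $z'=(x',s')$. Two applications of Duhamel's formula give

$$K(m,m')=\iint F_z(m)\,G_{z'}(m')\,T(dz,dz'),\qquad T=\big[V(s)\,\delta_{\rm D}(s-s')+V(s)U(s,s')V(s')\big](x,x')\,ds\,ds'. \tag{3.3}$$

The integral runs over $y_-<s'\le s<y_+$ and includes sums over $x$ and $x'$. The symbol $\delta_{\rm D}$ is the Dirac mass. The factors are $F_z(m)=[e^{-tS}U_0(y_+,s)](m,x)$ and $G_z(m)=[U_0(s,y_-)e^{-tS^{-1}}](x,m)$. The generating function of the Bessel functions yields

$$F_z(m)=e^{(m-x)Q_z}J_{m-x}(\rho),\qquad G_z(m)=e^{-(m-x)Q_z}J_{m-x}(\rho), \tag{3.4}$$

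where $\rho=\sqrt{t^2-(y-s)^2}$ and $\tanh Q_z=(y-s)/t$.

We introduce three phases,

$$\psi_z(P)=xP+s\cosh P,\qquad \Psi_z(p)=xp+sH(p),\qquad \varphi_z(P)=\theta_n(P)-\psi_z(P).$$

Entrywise, $0\le L\le v+\beta L_0$. The sequence $e^{px}$ is an eigenvector of the last matrix with eigenvalue $H(p)$. Hence $U(s,s')(x,x')\le e^{\Psi_z(p)-\Psi_{z'}(p)}$, and for each fixed $p$

$$0\le T\le C\,e^{\Psi_z(p)-\Psi_{z'}(p)}\,\big(1+\delta_{\rm D}(s-s')\big)\,ds\,ds'. \tag{3.5}$$

We also record that

$$\varphi_z'(\operatorname{arcsinh}\sigma)=n+\sigma y-t\sqrt{1+\sigma^2}-(x+\sigma s). \tag{3.6}$$

### 3.3 Long-time behavior of the kernel

Let $t\to\infty$ with $y/t\to\eta$ and $n/t\to\xi$, and put $\Theta(P)=\xi P+\eta\cosh P-\sinh P$.

A *piece* $\hat K$ of $K$ is obtained by restricting $(s,s')$ in (3.3) to a subset. We say that $\hat K$ is *controlled* by a pair $P<P'$ if the following two conditions hold whenever $n/t\to\xi$.

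- **(C1)** There are constants $P_0>P$, $P_0'<P'$ and $\delta_0>0$ such that, for large $t$, $\varphi_z'(P_0)\ge\delta_0t$ and $\varphi_{z'}'(P_0')\ge\delta_0t$ on the support of the restricted measure.
- **(C2)** The integral $N=\iint e^{\varphi_z(P)-\varphi_{z'}(P')}\,T$ over the subset is at most $e^{o(t)}$.

A controlled piece is nearly of rank one. Let $e_P(m)=e^{P(m-n)}$.

**Proposition 3.2.** *Let $\hat K$ be controlled by $(P,P')$, and let $P<\lambda<P'$. Put $w(m)=e^{-\lambda(m-n)}$ and $w'(m)=e^{\lambda(m-n)}$ for $m\ge n$, and $w=w'=0$ for $m<n$. For each $\varepsilon>0$ there is $\delta>0$ such that, for large $t$, $0\le\hat K(n,n)\le N$ and*

$$\big\|w\,[\hat K-\hat K(n,n)\,e_P\otimes e_{-P'}]\,w'\big\|_1\le\varepsilon\hat K(n,n)+e^{-\delta t}. \tag{3.7}$$

*If $P>0$ and $s\le y$ on the piece, one may instead take $w=1$ for $m<n$. If $P'<0$ and $s'\ge y$ on the piece, one may take $w'=1$ for $m<n$.*

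We call a controlled piece *negligible* if $N$ is exponentially small in $t$.

A matching lower bound comes from a path in the rescaled wedge $\mathcal W=\{x+q|s|\le0\}\subset\mathbb R^2$. For $z\in\mathcal W$ put $f_z(Q)=\Theta'(Q)-x-s\sinh Q$. We call a controlled piece *active* if $\Theta(P)=\Theta(P')$ and there is a polygonal path in $\mathcal W$ from $z'$ to $z$, with strictly increasing second coordinate, that has the following properties.

- **(R1)** $f_z(P)=0<f_z(P_0)$ and $f_{z'}(P')=0<f_{z'}(P_0')$.
- **(R2)** Write the direction of each segment as $dx/ds=-\beta\sinh p$. The increments of $\Psi(p)$ along the segments add up to $\psi_z(P)-\psi_{z'}(P')$.
- **(R3)** The subset defining the piece, divided by $t$, contains a fixed neighborhood of $(s,s')$.

In all our applications, the inequalities in (R1) follow from (3.6) in the same way as (C1).

**Proposition 3.3.** *For an active piece there is $X=\xi t+o(t)$ such that*

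$$\hat K(n,n)=(e^{2\alpha}-1)\,\mathcal E_n(\alpha,X)+o(1),\qquad 2\alpha=P'-P,$$

*whenever $n/t\to\xi$ and $n-X$ is bounded below.*

Propositions 3.2 and 3.3 are proved in Appendices A.2 and A.3. The next lemma applies them to a straight edge.

**Lemma 3.4.** *Let $(P_1,P_2)$ be the oblique pair of slope $\sigma$, with parameters $\alpha$ and $c$.*

*(i) If both points $z,z'$ of a piece lie in the half-plane $x+\sigma s\le h$, then*

$$N\le Ct^2e^{-2\alpha(n+\sigma y-h-ct)}.$$

*If also $n+\sigma y-h\ge ct-o(t)$, the piece is controlled by $(P_1,P_2)$.*

*(ii) Suppose that $\xi+\sigma\eta=c$. The points of the line $x+\sigma s=0$ with*

$$s'=\frac{\Theta'(P_2)}{\sinh P_2-\sigma},\qquad s=\frac{\Theta'(P_1)}{\sinh P_1-\sigma}$$

*satisfy $s'<s$, and the segment between them satisfies (R1) and (R2).*

*Proof.* By (2.4),

$$\Psi_z(p_\sigma)=p_\sigma(x+\sigma s)+Es,\qquad \psi_z(P_j)=P_j(x+\sigma s)+Es. \tag{3.8}$$

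By (3.5) with $p=p_\sigma$, the integrand of $N$ is at most

$$Ce^{\theta_n(P_1)-\theta_n(P_2)}\,e^{(p_\sigma-P_1)(x+\sigma s)}\,e^{(P_2-p_\sigma)(x'+\sigma s')}.$$

Summing the two geometric series gives the bound. Condition (C1) follows from (3.6) and (2.2), with $P_0=P_0'=\operatorname{arcsinh}\sigma$.

In (ii), the equalities in (R1) are the definitions of $s$ and $s'$, and (R2) follows from (3.8). The function $f_{z'}$ has mean zero on $[P_1,P_2]$ and vanishes at $P_2$. By (2.3), $f_{z'}(P_1)<0$. Since $f_{z'}(P_1)=(s-s')(\sinh P_1-\sigma)$ and $\sinh P_1<\sigma$, we get $s>s'$. ∎

## 4 Wedge problems for the two-dimensional Toda lattice

### 4.1 General set-up and main theorem

From now on $P_1,P_2,\alpha,\gamma,c$ and $E$ refer to the oblique pair of slope $\kappa=|q|$. For type II wedges we put

$$c_{\rm stem}=\frac{\sinh P_2}{P_2},\qquad \eta_J=\frac{c_{\rm stem}-c}{\kappa},\qquad \mathcal A=\frac{\sinh^2\gamma}{\sinh^2\gamma-\sinh^2\alpha}. \tag{4.1}$$

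For type I wedges we need a curve $\Gamma$ of pairs. For $|p|\le p_\kappa$, let $P<p<P'$ solve

$$\cosh P-\kappa P=H(p)-\kappa p,\qquad \cosh P'+\kappa P'=H(p)+\kappa p. \tag{4.2}$$

These pairs form an arc from $(-P_*,-P_1)$ to $(P_1,P_*)$, where $P_*$ is the value of $P'$ at $p=p_\kappa$. The curve $\Gamma$ consists of this arc, the segment $\{(P_1,P'):P_*\le P'\le P_2\}$, and the image of that segment under $(P,P')\mapsto(-P',-P)$. We show in Section 4.4 that the slope $\sigma\in[-\kappa,\kappa]$ parametrizes $\Gamma$. We denote the corresponding parameters (2.1) by $\alpha_\Gamma(\sigma)$ and $c_\Gamma(\sigma)$.

**Theorem 4.1.** *Let $q\notin\{0,-q_{\rm cr}\}$, and let $t\to\infty$ with $y/t\to\eta\in\mathbb R$. There is a front position $X=\xi_*(\eta)\,t+o(t)$ such that, for every fixed $M$,*

$$\sup_{n\ge X-M}\big|B_n(y,t)-D^2\log\tau^*_n\big|\to0. \tag{4.3}$$

*The functions $\xi_*$ and $\tau^*$ are listed below. Where two phases $X_1,X_2$ occur, both equal $\xi_*t+o(t)$, and $X$ is the larger one.*

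*(a) **Subcritical type II**, $-q_{\rm cr}<q<0$. Here $\xi_*=\max\{c_{\rm stem},\,c+\kappa|\eta|\}$ and*

$$\tau_n^*=\begin{cases}1+\mathcal E_n(P_2,X),&|\eta|<\eta_J\quad\text{(stem)},\\ 1+\mathcal E_n(\alpha,X_1)+\mathcal E_n(P_2,X_2),&|\eta|=\eta_J\quad\text{(Y-junction)},\\ 1+\mathcal E_n(\alpha,X),&|\eta|>\eta_J\quad\text{(oblique soliton)}.\end{cases}$$

*(b) **Supercritical type II**, $q<-q_{\rm cr}$. Here $\xi_*=c+\kappa|\eta|$. For $\eta\ne0$, $\tau^*_n=1+\mathcal E_n(\alpha,X)$. For $\eta=0$,*

$$\tau_n^*=1+\mathcal E_n(\alpha,X_1)+\mathcal E_n(\alpha,X_2)+\mathcal A\,\mathcal E_n(\alpha,X_1)\,\mathcal E_n(\alpha,X_2).$$

*If the data are even in $y$, then $X_1=X_2$ at $y=0$.*

*(c) **Type I**, any $q>0$. Here*

$$\xi_*(\eta)=\min_{|\sigma|\le\kappa}\,[c_\Gamma(\sigma)-\sigma\eta].$$

*The minimizer $\sigma$ is unique, and $\tau_n^*=1+\mathcal E_n(\alpha_\Gamma(\sigma),X)$. For $\eta=0$ the minimizer is $\sigma=0$, and $\alpha_\Gamma(0)$ is the root $\alpha_0$ of (1.5).*

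The three proofs follow one scheme. We take $\xi=\xi_*$ and split $K$ into active and negligible pieces. We let $X$ be the largest phase supplied by Proposition 3.3, and apply Proposition 3.2 at $n=\lfloor X-M\rfloor-1$. The numbers $\hat K(n,n)$ are then bounded, so the errors in (3.7) tend to zero. They do not increase when we compress to the sites $m>\ell$, for any $\ell\ge n$. The compressed rank-one term of an active piece has trace

$$\hat K(n,n)\sum_{m>\ell}e^{-(P'-P)(m-n)}=\mathcal E_\ell\big(\tfrac12(P'-P),\hat X\big)+o(1),$$

where $\hat X$ is the phase of that piece.

In this way we obtain $\tau_\ell-\tau_\ell^*\to0$ uniformly for $\ell\ge n$. The terms $b_\ell(y_\pm)$ in (3.2) vanish there, because $\xi_*+q|\eta\pm1|>0$ by (2.2). Since $\tau^*\ge1$, (4.3) follows.

The class of data is invariant under $y\mapsto-y$, so for type II wedges we assume $\eta\ge0$.

### 4.2 Subcritical type II wedges

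By (2.5), $E>1$ and $-P_2<P_1<0$. The speed $c$ is a weighted mean of $\sinh P_2/P_2$ and the smaller number $\sinh|P_1|/|P_1|$. Thus $c<c_{\rm stem}$ and $\eta_J>0$.

Split $K=K_{\rm up}+K_{\rm lo}+K_{\rm st}$ according to whether $0<s'\le s$, $s'\le s<0$, or $s'<0<s$.

**Control.** By Lemma 3.4(i) with $\sigma=-\kappa$ and $h=R+1$, the piece $K_{\rm up}$ is controlled by $(-P_2,-P_1)$. It is negligible if $\eta<\eta_J$. Likewise $K_{\rm lo}$ is controlled by $(P_1,P_2)$. It is always negligible, since $\xi_*+\kappa\eta\ge c_{\rm stem}>c$.

For $K_{\rm st}$, Duhamel's formula on each side of $s=0$ gives

$$T(z,z')=\iint_{s_2<0<s_1}T(z,z_1)\,U_0(s_1,s_2)(x_1,x_2)\,T(z_2,z'),\qquad U_0(s_1,s_2)(x_1,x_2)\le e^{s_1-s_2}.$$

Write $\zeta=x-\kappa|s|\le R+1$ for each of the four points. Use (3.5) with $p=-p_\kappa$ for the first factor and $p=p_\kappa$ for the last. By (3.8), the integrand multiplied by $e^{-\psi_z(-P_2)+\psi_{z'}(P_2)}$ is at most

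$$C\,e^{(P_2-p_\kappa)(\zeta+\zeta')}\,e^{p_\kappa(\zeta_1+\zeta_2)}\,e^{-(E-1)(s_1-s_2)}.$$

All four lattice sums converge, and the last factor is at most one. So for the pair $(-P_2,P_2)$ we have

$$N\le Ct^4e^{-2P_2(n-c_{\rm stem}t)}.$$

Condition (C1) holds by (3.6), with $P_0'=-P_0=\operatorname{arcsinh}\kappa$. Hence $K_{\rm st}$ is controlled by $(-P_2,P_2)$, and it is negligible if $\eta>\eta_J$.

**The stem is active for $\eta\le\eta_J$.** At $\xi=c_{\rm stem}$, (2.2) gives

$$\Theta(P_1)<\Theta(-P_2)=\Theta(P_2)\le\Theta(-P_1).$$

So $\Theta'$ is negative somewhere in $(-P_2,P_1)$, positive somewhere in $(P_1,-P_1)$, and nonpositive somewhere in $(-P_1,P_2)$. By (2.3), $\Theta'(\pm P_2)<0$. Therefore

$$s'=\frac{\Theta'(P_2)}{\sinh P_2-\kappa}<0,\qquad s=\frac{\Theta'(-P_2)}{\kappa-\sinh P_2}>0$$

define points on the lower and upper legs that satisfy (R1). The path joining them along the legs, through the vertex, satisfies (R2) by (3.8).

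**The upper piece is active for $\eta\ge\eta_J$.** At $\xi=c+\kappa\eta$ we have $\Theta(-P_2)=\Theta(-P_1)\le\Theta(P_2)$. Thus $\Theta'$ is nonnegative at a point on each side of $-P_1$, and (2.3) gives $\Theta'(-P_1)>0$. The segment of Lemma 3.4(ii), with $\sigma=-\kappa$, therefore has $s'>0$ and lies on the upper leg.

All three pairs admit $\lambda=0$ in Proposition 3.2. At $\eta=\eta_J$ the two active terms share the factor $e_{-P_2}$, so their sum still has rank one. In each case the limiting determinant is one plus the trace. This proves (a). ∎

**Remark 4.2.** The stem has amplitude $2\log\cosh P_2$ and speed $c_{\rm stem}$, and its length grows at the rate $2\eta_J$. As functions of $\alpha$ and $\gamma$, these are the expressions found in [8]. The values of $\alpha$ and $\gamma$ must however be taken from (2.4).

### 4.3 Supercritical type II wedges

Now $0<P_1<P_2$. The pairs $(-P_2,-P_1)$ and $(P_1,P_2)$ admit no common $\lambda$, so the two legs need different weights.

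**Splitting.** Let $K_{\rm up}$ and $K_{\rm lo}$ be the pieces $y<s'\le s$ and $s'\le s<y$. They are the kernels obtained by setting $V=0$ below and above $y$, respectively. Since $U_0(y_+,y_-)=e^{tS}e^{tS^{-1}}$, the definition of $K$ gives

$$I+K=(I+K_{\rm up})(I+K_{\rm lo}). \tag{4.4}$$

Lemma 3.4(i) applies to $K_{\rm up}$ with $\sigma=-\kappa$ and $h=o(t)$. In part (ii) we find

$$s'-\eta=\frac{c-\cosh P_1}{\kappa-\sinh P_1}>0.$$

So $K_{\rm up}$ is active, with pair $(-P_2,-P_1)$. If $\eta=0$, the mirror argument shows that $K_{\rm lo}$ is active, with pair $(P_1,P_2)$.

If $\eta>0$, choose $\sigma\in(q_{\rm cr},\kappa)$ with $\kappa-\sigma<2\kappa\eta$, and so close to $\kappa$ that $\gamma$ lies between the roots of (2.4). For large $t$ and $y-t\le s\le y$ we have $\kappa|s|+\sigma s\le(\kappa+\sigma)y$. So Lemma 3.4(i) applies to $K_{\rm lo}$ with $h=(\kappa+\sigma)y+R+1$. Since $n+\sigma y-h=c(\kappa)t+o(t)$ and $c(\kappa)>c(\sigma)$, the piece is negligible.

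In all cases the two-sided form of Proposition 3.2 applies, with $\lambda=-\gamma$ for $K_{\rm up}$ and $\lambda=\gamma$ for $K_{\rm lo}$.

**A block determinant.** Fix $\ell\ge n$ and write $\Pi=\Pi_\ell$. Let $\Lambda$ be multiplication by $e^{-\gamma(m-\ell)}$ on the range of $\Pi$, and put

$$\omega=\Lambda\Pi+I-\Pi,\qquad \mathsf A=\Lambda^{-1}\Pi K_{\rm up}\,\omega,\qquad \mathsf B=\omega K_{\rm lo}\Pi\Lambda^{-1}.$$

By (4.4), on the range of $\Pi$,

$$I+\Pi K\Pi=(I+\Pi K_{\rm up}\Pi)(I+\Pi K_{\rm lo}\Pi)+\Pi K_{\rm up}(I-\Pi)K_{\rm lo}\Pi.$$

We use the identity $\det(Y_1Y_2+Z)=\det\begin{pmatrix}Y_1&-Z\\ I&Y_2\end{pmatrix}$ on finite sections, conjugate by $\operatorname{diag}(\Lambda,\Lambda^{-1})$, and pass to the limit. The result is

$$\tau_\ell=\det\begin{pmatrix}I+\mathsf A\Pi&-\mathsf A(I-\Pi)\mathsf B\\ \Lambda^2&I+\Pi\mathsf B\end{pmatrix}. \tag{4.5}$$

Note that $\Lambda^2$ is trace class.

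Passing from $n$ to $\ell$ multiplies the weight $\Lambda^{-1}\Pi$ by at most $e^{-\gamma(\ell-n)}$, and the weight $\omega$ by at most $e^{\gamma(\ell-n)}$. Hence (3.7) gives, in trace norm and uniformly in $\ell\ge n$,

$$\mathsf A=C_1\,(\Pi g)\otimes g+o(1),\qquad \mathsf B=C_2\,g\otimes(\Pi g)+o(1).$$

Here $g(m)=e^{-\alpha(m-\ell)}$ for $m>\ell$, and $g(m)=e^{P_1(m-\ell)}$ for $m\le\ell$. The constants are $C_j=(e^{2\alpha}-1)\mathcal E_j$ with $\mathcal E_j=\mathcal E_\ell(\alpha,X_j)$, except that $\mathcal E_2=0$ if $\eta>0$.

Taking a Schur complement in (4.5), we obtain

$$\tau_\ell=(1+\mathcal E_1)(1+\mathcal E_2)+\frac{C_1C_2}{(1-e^{-2P_1})(e^{2P_2}-1)}+o(1).$$

The coefficient of $\mathcal E_1\mathcal E_2$ is $1+\sinh^2\alpha/(\sinh P_1\sinh P_2)=\mathcal A$. For even data and $y=0$, $K_{\rm up}$ is the transpose of $K_{\rm lo}$, so we may take $X_1=X_2$. This proves (b). ∎

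**Remark 4.3.** Suppose $X_1=X_2=X$, and put $r=\mathcal A^{-1/2}$ and $u=2\alpha(n-X)+\log r$. The limiting profile satisfies

$$e^B-1=\frac{4\sinh^2\alpha\,(\cosh^2\alpha+r\cosh u)}{(\cosh u+r)^2},$$

which decreases in $|u|$. Its peak is therefore $2\log[1+2\sinh^2\alpha/(1+r)]$. This is again the expression in [8], with the corrected parameters.

### 4.4 Type I wedges

**The curve $\Gamma$.** Along the arc (4.2), $\sinh P<\kappa$ and $\sinh P'>-\kappa$, and

$$(\kappa-\sinh P)\,dP=(\kappa-\beta\sinh p)\,dp,\qquad(\kappa+\sinh P')\,dP'=(\kappa+\beta\sinh p)\,dp. \tag{4.6}$$

Also $\cosh P_*-\kappa P_*=E-2\kappa(P_*-p_\kappa)<E$, so $P_*<P_2$. By (4.6), the arc joins the two segments tangentially. Thus $\Gamma$ is a regular $C^1$ curve on which both coordinates are nondecreasing. Both partial derivatives of $\sigma$ in (2.1) are positive, so $\sigma$ is a $C^1$ parameter running from $-\kappa$ to $\kappa$. The function $c_\Gamma$ is even and $C^1$.

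Assign $p=p_\kappa$ to the segment $P=P_1$, and $p=-p_\kappa$ to its image. Then, everywhere on $\Gamma$, $P<p<P'$ and

$$|H(p)-\cosh P|\le\kappa(p-P),\qquad|H(p)-\cosh P'|\le\kappa(P'-p). \tag{4.7}$$

On the arc both are equalities. On the segment $P=P_1$ the first is an equality, and the two halves of the second say that $P'\ge P_*$ and $P'\le P_2$.

**Control.** Fix a pair on $\Gamma$ with slope $\sigma$, and put $\xi=c_\Gamma(\sigma)-\sigma\eta$. By (4.7),

$$\Psi_z(p)-\psi_z(P)\le(p-P)(x+\kappa|s|),\qquad \psi_{z'}(P')-\Psi_{z'}(p)\le(P'-p)(x'+\kappa|s'|).$$

With (3.5), this gives $N\le Ct^2e^{\theta_n(P)-\theta_n(P')}=e^{o(t)}$ for the whole kernel. Since $x+\sigma s\le x+\kappa|s|\le R+1$ on the support, (3.6) and (2.2) give (C1). So $K$ is controlled by $(P,P')$.

**Activity.** We claim that $K$ is active if

$$\eta=c_\Gamma'(\sigma),\qquad\text{or}\qquad\sigma=\pm\kappa\ \text{ and }\ \pm\eta>c_\Gamma'(\kappa). \tag{4.8}$$

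Differentiate the identity $\Theta(P')-\Theta(P)=(P'-P)(\xi+\sigma\eta-c_\Gamma)$ along $\Gamma$, keeping $\xi$ and $\eta$ fixed. With dots for $d/d\sigma$, at the chosen pair we get

$$\Theta'(P')\dot P'-\Theta'(P)\dot P=(P'-P)\big(\eta-c_\Gamma'(\sigma)\big). \tag{4.9}$$

Also, $\Theta'$ has mean zero on $[P,P']$. By (2.3), at least one of $\Theta'(P)$ and $\Theta'(P')$ is negative. Up to reflection there are three cases.

*Case 1: $|p|<p_\kappa$.* Both $\dot P$ and $\dot P'$ are positive, so (4.9) shows that $\Theta'(P)$ and $\Theta'(P')$ are both negative. Put

$$z'=(\kappa s',s'),\quad s'=\frac{\Theta'(P')}{\sinh P'+\kappa}<0,\qquad z=(-\kappa s,s),\quad s=\frac{\Theta'(P)}{\sinh P-\kappa}>0.$$

These points lie on the two legs and satisfy (R1). By (4.6), Eq. (4.9) becomes $\kappa(s+s')=\beta\sinh p\,(s-s')$. So the chord from $z'$ to $z$ has $dx/ds=-\beta\sinh p$. It lies in the convex set $\mathcal W$. By (4.2), $\Psi_z(p)=\psi_z(P)$ and $\Psi_{z'}(p)=\psi_{z'}(P')$, which gives (R2).

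*Case 2: $P=P_1$ and $\eta=c_\Gamma'(\sigma)$.* Now $\dot P=0$, so $\Theta'(P')=0$ and $\Theta'(P_1)<0$. Take $z'$ to be the vertex, and take $z$ as in Case 1. The path runs along the upper leg, and (R2) follows from (3.8).

*Case 3: $\sigma=\kappa$ and $\eta>c_\Gamma'(\kappa)$.* By (4.9), $\Theta'(P_2)>0$. The segment of Lemma 3.4(ii) then has $s'>0$ and lies on the upper leg.

This proves the claim. Hence (4.3) holds for every $\sigma$ satisfying (4.8), with $X/t\to c_\Gamma(\sigma)-\sigma\eta$ and with parameter $\alpha_\Gamma(\sigma)$.

**Uniqueness.** Every minimizer of $c_\Gamma(\sigma)-\sigma\eta$ satisfies (4.8). On the other hand, (4.3) describes the foremost pulse of the solution, so it determines both $\lim X/t$ and $\alpha_\Gamma$. All solutions of (4.8) are therefore minimizers, and they share one value of $\alpha_\Gamma$.

It follows that every tangent line supports the graph of $c_\Gamma$. So $c_\Gamma$ is convex, and the minimizers form an interval on which it is affine. By (2.2), on that interval $c_\Gamma=\sqrt{\sigma^2+\text{const}}$ with a positive constant. Hence the interval is a single point.

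For $\eta=0$, evenness gives $\sigma=0$. Then $p=0$, and (4.2) reduces to (1.5). This proves (c). ∎

**Remark 4.4.** The proof shows that $c_\Gamma$ is strictly convex and $C^1$. Hence the front $\xi_*$ is strictly concave for

$$|\eta|<c_\Gamma'(\kappa)=\frac{\cosh P_2-c}{\sinh P_2-\kappa},$$

and it has no flat stem. The chord in Case 1 crosses the interior of the wedge. The front near the axis thus depends on the plateau behind the step, which is lost when the DSW is replaced by a bent soliton.

### 4.5 Comparison with the earlier predictions

Let $v=\beta-1$ and $\cosh a=2\beta-1$, so that $\sinh^2a=4\beta(\beta-1)$. Taking $p=a$ in (1.4) gives

$$q_{\rm cr}\le\frac{2(\beta^2-1)}a=\frac{\beta+1}{2\beta}\,\frac{\sinh^2a}{a}<\frac{\sinh^2a}a .$$

At $\kappa=q_{\rm cr}$ we have $P_1=0$, and so $q_{\rm cr}=\sinh^2\alpha/\alpha$. Thus $\alpha<a$ at and near the critical slope, whereas $\alpha=a$ at $\kappa=0$. The oblique amplitude therefore depends on the slope for every $\Delta>0$.

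The table evaluates the closed formulae at $\Delta=0.5$, the value used in [8].

| Quantity | Ref. [8] | Theorem 4.1 |
|---|---|---|
| Critical slope, type II | 1.43 | 1.25 |
| Stem amplitude, $q=-0.4$ | 1.45 | 1.43 |
| Peak amplitude, $q=-1.8$ | 2.07 | 1.56 |
| Front speed on the axis, $q=0.4$ | 1.08 | 1.09 |
| Amplitude on the axis, $q=1.8$ | decays | 0.084 |

The two columns are close for small slopes, where [8] reports good agreement with simulations. They differ substantially for the supercritical peak, where [8] reports poorer agreement. The last limit is small compared with $\Delta$, so it is compatible with a long initial period of decay.

## 5 Continuum limit of the lattice dynamics

First let $\Delta,v\to0$ at fixed $\kappa$. Expanding (2.4) about the minimum of its left side gives

$$\alpha^2\sim\Delta+\frac{2v}{\sqrt{1+\kappa^2}}.$$

A formal argument checks this independently. The long-wave equation $f_{tt}=(1+\kappa^2)f_{xx}$ sends a step of height $\Delta/2+v/\sqrt{1+\kappa^2}$ to the right, and the leading KdV soliton has twice that height.

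Next take $v=\beta-1$ and the KP scaling $\Delta\to0$, $\kappa\asymp\sqrt\Delta$. Then $H(p)\approx1+\Delta+p^2/2$. To leading order,

$$P_{1,2}=\kappa\mp\sqrt{2\Delta},\qquad q_{\rm cr}=\sqrt{2\Delta},$$

and the stem amplitude is $(\sqrt{2\Delta}+\kappa)^2$. These are the type II values of [6]. The KP limit therefore cannot distinguish (1.4) from the critical slope of [8].

For type I wedges a difference survives. By (1.5), the amplitude on the axis is, to leading order,

$$\big(\sqrt{2\Delta+q^2}-q\big)^2. \tag{5.1}$$

The bent-soliton prediction of [6] is $(\sqrt{2\Delta}-q)^2$ for $q<\sqrt{2\Delta}$, and decay otherwise. The two agree only to first order in $q$. We conjecture that (5.1) is the true long-time amplitude for the KP equation. We have not proved that the two limits can be exchanged.

## 6 Conclusions and future challenges

We have obtained the leading front of the wedge problem for the 2DTL directly from the initial data. The result does not depend on the transition layer in (1.3). It proves the dichotomy between Mach and regular reflection for type II wedges, with a corrected threshold and corrected amplitudes. It also shows that the type I front has a single regime.

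Several questions remain. The theorem excludes the exactly critical slope $q=-q_{\rm cr}$, and it locates the front only up to $o(t)$. By analogy with [2], we expect a logarithmic correction and a train of further solitons behind the first. We have not described the multi-phase regions behind the front. Formula (3.2) holds there too, and a lattice version of the large deviation principle in [13] would be a natural way to study them.

## Appendix

### A.1 Proof of Proposition 3.1

Uniqueness follows from (3.1) and Gronwall's inequality in the supremum norm. For existence we truncate the lattice.

**A finite lattice.** Restrict $L$ to the sites $|m|\le j$, and let $U^{(j)}$ be the resulting propagator. For $|n|<j-1$, let $M_n$ be the principal minor of $U^{(j)}(y_+,y_-)$ on the indices $n+1,\dots,j$. Let $M^r$, $M^c$ and $M^{rc}$ be the minors in which $n+1$ is replaced by $n$ among the rows, the columns, or both.

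Put $\Omega_n=\sum_{n<m\le j}v_m$ and $l_n=\frac12e^{b_n/2}$. Since $L$ is tridiagonal, almost everywhere

$$\partial_{y_+}M_n=\Omega_n(y_+)M_n+l_n(y_+)M^r,$$

$$\partial_{y_-}M_n=-\Omega_n(y_-)M_n-l_n(y_-)M^c,\qquad \partial_{y_-}M^r=-\Omega_n(y_-)M^r-l_n(y_-)M^{rc}.$$

More generally, the equation for any minor moves one row index to a vacant neighboring site, with a positive coefficient. Iterating it expresses

$$d_n=M_n\exp\Big(-\int_{y_-}^{y_+}\Omega_n\,ds\Big)$$

as a sum of positive terms over closed walks of row sets. These row sets correspond to Young diagrams, and each move adds or removes a box.

There are $(2k-1)!!$ closed walks of length $2k$ from the empty diagram in Young's lattice [18]. Each displaces at most $k$ indices, so the sum of the $v_m$ over the row set exceeds $\Omega_n$ by at most $kv$. Therefore

$$1\le d_n\le\sum_{k\ge0}(2k-1)!!\,\frac{(2t)^{2k}}{(2k)!}\Big(\frac\beta2\Big)^{2k}e^{2tkv}=\exp\big(\tfrac12\beta^2t^2e^{2tv}\big). \tag{A.1}$$

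The weight of a walk does not depend on $j$, so $d_n$ increases with $j$.

Define $B_n^{(j)}=\frac12[b_n(y_+)+b_n(y_-)]+D^2\log M_n$. The Desnanot–Jacobi identity reads $M_nM^{rc}-M^rM^c=M_{n-1}M_{n+1}$. It gives

$$-\partial_{y_-}\partial_{y_+}\log d_n=l_n(y_+)\,l_n(y_-)\frac{M_{n-1}M_{n+1}}{M_n^2}=\tfrac14e^{B_n^{(j)}}.$$

When $y_+=y_-$ we have $d_n=1$ and $M^r=0$. Integrating twice, $\log d_n=\frac12\iint_{\mathcal T}e^{B_n^{(j)}}$. Since $D^2\Omega_n=v_n-v_{n+1}$, the function $B^{(j)}$ satisfies (3.1) away from the ends of the lattice. By (A.1), it converges boundedly as $j\to\infty$ to a solution on $\mathbb Z$.

**The determinant.** Let $W=U-U_0=\int U_0(y_+,s)V(s)U(s,y_-)\,ds$. The sites on which $V(s)$ acts are bounded above for $y_-\le s\le y_+$, and $U_0$ decays faster than exponentially off the diagonal. Hence $\Pi_nW$ has summable entries. The same holds for $W\Pi_n$, by the other form of Duhamel's formula.

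The Dyson series shows that the truncated differences $W^{(j)}$ increase entrywise to $W$. So $\Pi_nW^{(j)}\Pi_n\to\Pi_nW\Pi_n$ in trace norm.

Extend $U_0^{(j)}$ by the identity outside the finite lattice. The operators $\Pi_nU_0^{(j)}\Pi_n$ are bounded below by $e^{-2t}$ and converge strongly, so their inverses converge strongly too. If $M_n^0$ denotes the minor for zero data, it follows that

$$M_n/M_n^0\to\det\big(I+(\Pi_nU_0\Pi_n)^{-1}\Pi_nW\Pi_n\big).$$

Now $U_0=e^{tS}e^{tS^{-1}}$ and $\Pi_ne^{\pm tS}=\Pi_ne^{\pm tS}\Pi_n$. Hence $(\Pi_nU_0\Pi_n)^{-1}=\Pi_ne^{-tS^{-1}}\Pi_ne^{-tS}\Pi_n$, and the limit equals $\tau_n$. Finally, $\lim_jM_n^0$ does not depend on $n$, so it drops out of $D^2\log$. This proves (3.2). ∎

### A.2 Proof of Proposition 3.2

We use Debye's formula [19, §§10.19–10.20]. For fixed $\delta>0$, uniformly in $0<\rho\le k/(1+\delta)$,

$$J_k(\rho)=\frac{\exp\big(\sqrt{k^2-\rho^2}-k\operatorname{arccosh}(k/\rho)\big)}{\sqrt{2\pi}\,(k^2-\rho^2)^{1/4}}\,\big(1+O(1/k)\big). \tag{A.2}$$

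Put $k=n-x$. The function $\varphi_z'(Q)=k-\rho\cosh(Q-Q_z)$ is concave, and (C1) gives $k-\rho\ge\delta_0t$. Its smaller zero is $Q^-=Q_z-\operatorname{arccosh}(k/\rho)$. By (3.4) and (A.2),

$$F_z(n)=(2\pi)^{-1/2}(k^2-\rho^2)^{-1/4}e^{\varphi_z(Q^-)}\big(1+O(1/t)\big)>0. \tag{A.3}$$

Let $Q^-(m)$ be the same zero with $m$ in place of $n$. For $m\ge n-\delta_0t/2$ it decreases in $m$ at a rate $O(1/t)$, and (A.2) gives

$$F_z(m+1)/F_z(m)=e^{Q^-(m)}\big(1+O(1/t)\big). \tag{A.4}$$

Next, $\sum_mF_z(m)e^{-Q(m-n)}=e^{\varphi_z(Q)}$ for all complex $Q$. If $Q\le Q_z$ is real, then $\operatorname{Re}\varphi_z(Q+i\vartheta)\le\varphi_z(Q)$ for real $\vartheta$. Parseval's identity therefore gives

$$\sum_mF_z(m)^2e^{-2Q(m-n)}\le e^{2\varphi_z(Q)}\qquad(Q\le Q_z). \tag{A.5}$$

Hence $\|wF_z\|_2\le e^{\varphi_z(Q)}$ for every $Q\le\min\{\lambda,Q_z\}$. In the two-sided case we must also require $Q\ge0$. In that case $Q_z\ge0$, because $s\le y$.

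Fix a small $\varepsilon_1>0$. Call $z$ *good* if $|\varphi_z'(P)|<\varepsilon_1t$, and *bad* otherwise.

**Bad points.** On bounded sets, $\varphi_z''$ and $\varphi_z'''$ are $O(t)$. So there is $\delta_1>0$, independent of $z$, such that $|\varphi_z'|\ge\varepsilon_1t/2$ on $[P-\delta_1,P+\delta_1]$. We take $P+\delta_1<\min\{\lambda,P_0\}$, and also $\delta_1<P$ in the two-sided case.

If $\varphi_z'(P)<0$, then (C1) and concavity give $P+\delta_1<Q^-\le Q_z$, and we take $Q=P+\delta_1$. If $\varphi'_z(P)>0$, then $Q^-<P-\delta_1$. We take $Q=Q^-$, or $Q=\max\{Q^-,0\}$ in the two-sided case, so that $\varphi_z'\ge0$ on $[Q,P]$. Either way,

$$\|wF_z\|_2\le e^{\varphi_z(P)-\delta_1\varepsilon_1t/2}. \tag{A.6}$$

**Good points.** By concavity and (C1), $\varphi_z''(P)\ge(\delta_0-\varepsilon_1)t/(P_0-P)$. Hence $Q^-=P+O(\varepsilon_1)$. The choice $Q=Q^-$ is allowed and gives $\|wF_z\|_2\le e^{\varphi_z(P)}$.

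By (A.4), for each fixed $m-n$ the ratio $F_z(m)/F_z(n)$ equals $e_P(m)(1+O(\varepsilon_1)+o(1))$. For all $m\ge n$ it is at most $e^{(P+\lambda)(m-n)/2}$.

In the two-sided case, (A.4) also bounds the ratio by $e^{-P(n-m)/2}$ for $n-\delta_0t/2\le m<n$. For the remaining sites we use (A.5) at $Q^-$, together with (A.3) and $k=O(t)$. They contribute at most $C\sqrt t\,e^{-P\delta_0t/4}F_z(n)$ to the norm.

By dominated convergence, for any $\varepsilon_2>0$ we can therefore choose $\varepsilon_1$ so that, for large $t$ and all good $z$,

$$\big\|w\big(F_z-F_z(n)e_P\big)\big\|_2\le\varepsilon_2F_z(n). \tag{A.7}$$

**Conclusion.** The reflection $s\mapsto2y-s$ exchanges $F$ and $G$, and replaces $\varphi_z(Q)$ by $-\varphi_z(-Q)$. So the same estimates hold for $w'G_{z'}$, with $e_{-P'}$ and $e^{-\varphi_{z'}(P')}$.

Insert these estimates in (3.3). By (A.6) and (C2), pairs containing a bad point contribute an exponentially small amount, both to the trace norm and to $\hat K(n,n)$. By (A.7), a good pair differs from its rank-one model by at most $C\varepsilon_2F_z(n)G_{z'}(n)$ in trace norm. Since $F_z(n)$, $G_{z'}(n)$ and $T$ are nonnegative, these errors add up to at most $C\varepsilon_2\hat K(n,n)$. This proves (3.7).

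Finally, $F_z(n)G_{z'}(n)\le e^{\varphi_z(P)-\varphi_{z'}(P')}$ for every pair, which gives $\hat K(n,n)\le N$. ∎

### A.3 Proof of Proposition 3.3

**Lower bound.** By (R1), $f_z$ is not decreasing and $f_{z'}$ is not increasing. By the observation before (2.3), this means $\eta-1<s'<s<\eta+1$. So the path lies within the range of integration.

Fix a small $\varepsilon>0$. Shift the path by $-2\varepsilon$ in $x$ and dilate it by $t$. For large $t$, the tube of half-width $\varepsilon t$ around the new path lies in the region where $L=v+\beta L_0$.

Consider one segment, with parameter $p$. Let $z_1=(x_1,s_1)$ and $z_2=(x_2,s_2)$, with integer $x_i$ and $s_2<s_1$, lie within $O(1)$ of its ends. In the path expansion of $U$, keep only the paths that stay in the tube. This gives

$$U(s_1,s_2)(x_1,x_2)\ge e^{\Psi_{z_1}(p)-\Psi_{z_2}(p)}\;\mathbb P(\text{a walk from }z_2\text{ stays in the tube and ends at }z_1).$$

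The walk jumps by $\pm1$ at rates $\frac12\beta e^{\mp p}$, so its drift $-\beta\sinh p$ follows the segment. By the local limit theorem it ends at $z_1$ with probability at least $C^{-1}t^{-1/2}$. It leaves the tube with exponentially small probability.

Multiply these bounds over the segments. The off-diagonal entries of $V$ equal $(\beta-1)/2>0$ in the tube. So by (R2), the density of $T$ is at least $e^{\psi_{\hat z}(P)-\psi_{\hat z'}(P')-O(\varepsilon)t}$ for all $\hat z,\hat z'$ within $O(1)$ of the ends of the dilated path.

At these points $\varphi'_{\hat z}(P)=O(\varepsilon)t$ by (R1), so $Q^-=P+O(\varepsilon)$. By (A.3), $F_{\hat z}(n)\ge e^{\varphi_{\hat z}(P)-O(\varepsilon)t}$. Similarly $G_{\hat z'}(n)\ge e^{-\varphi_{\hat z'}(P')-O(\varepsilon)t}$.

By (R3) these points belong to the piece, and all other contributions to $\hat K(n,n)$ are nonnegative. Since $\Theta(P)=\Theta(P')$, we get $\hat K(n,n)\ge e^{-O(\varepsilon)t}$. As $\varepsilon$ is arbitrary and $\hat K(n,n)\le N$, it follows that $\log\hat K(n,n)=o(t)$.

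**The phase.** Taking the $(n+1,n+1)$ entry in (3.7) now gives

$$\hat K(n+1,n+1)/\hat K(n,n)\to e^{-2\alpha}. \tag{A.8}$$

This holds for every choice of $n$ with $n/t\to\xi$. It therefore holds uniformly on any window of width $o(t)$ around $\xi t$.

Start at $\lfloor\xi t\rfloor$, where $\log\hat K$ is $o(t)$. By (A.8), within $o(t)$ steps we reach a site $n_1$ at which $\log\hat K(n_1,n_1)$ is bounded. Define $X$ by

$$\hat K(n_1,n_1)=(e^{2\alpha}-1)\,\mathcal E_{n_1}(\alpha,X).$$

If $n-X$ is bounded, the assertion follows from (A.8). If $n-X\to+\infty$, both sides tend to zero, again by (A.8). The general case follows by passing to subsequences. ∎

## References

1. G. A. El and M. A. Hoefer, Dispersive shock waves and modulation theory, *Physica D* 333 (2016), 11–65.
2. E. Ya. Khruslov, Asymptotics of the solution of the Cauchy problem for the Korteweg–de Vries equation with initial data of step type, *Math. USSR-Sb.* 28 (1976), 229–248.
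3. S. Venakides, P. Deift and R. Oba, The Toda shock problem, *Comm. Pure Appl. Math.* 44 (1991), 1171–1242.
4. I. Egorova, J. Michor, A. Pryimak and G. Teschl, Long-time asymptotics for Toda shock waves in the modulation region, arXiv:2001.05184.
5. I. A. Anders, V. P. Kotlyarov and E. Ya. Khruslov, Curved asymptotic solitons of the Kadomtsev–Petviashvili equation, *Theoret. Math. Phys.* 99 (1994), 402–408.
6. G. Biondini, A. Bivolcic and M. A. Hoefer, Mach reflection and expansion of two-dimensional dispersive shock waves, arXiv:2411.05707.
7. Y. Kodama, M. Oikawa and H. Tsuji, Soliton solutions of the KP equation with V-shape initial waves, arXiv:0904.2620.
8. M. Calabrese, G. Biondini, C. Chong and P. Kevrekidis, Wedge problems and dispersive shock waves in the two-dimensional Toda lattice, arXiv:2608.27415.
9. A. N. Leznov and M. V. Saveliev, *Lett. Math. Phys.* 3 (1979), 489–494.
10. K. Matetski, J. Quastel and D. Remenik, Polynuclear growth and the Toda lattice, arXiv:2209.02643.
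11. D. Dai and H.-H. Sheng, Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions, arXiv:2609.37421.
12. J. Quastel and C. A. Rodriguez, arXiv:2611.31500 (the path integral formula for KP-II, as summarized in [13]).
13. J. Quastel and C. A. Rodriguez, Hydrodynamic large deviations for the Airy lines and the zero dispersion limit of the Kadomtsev–Petviashvili equation, arXiv:2612.23660.
14. F. Colomo and A. Sportiello, Arctic curves of the six-vertex model on generic domains: the tangent method, *J. Stat. Phys.* 164 (2016), 1488–1523.
15. G. Biondini and D. Wang, On the soliton solutions of the two-dimensional Toda lattice, *J. Phys. A* 43 (2010), 434007.
16. E. Getzler, The equivariant Toda lattice, *Publ. Res. Inst. Math. Sci.* 40 (2004), 507–536.
17. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
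18. R. P. Stanley, Differential posets, *J. Amer. Math. Soc.* 1 (1988), 919–961.
19. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
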